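# Rarita–Schwinger fields on three-manifolds: closed manifolds and fields of rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuno classified Rarita–Schwinger fields of rank two on complete simply connected three-manifolds and left rank three open. We determine all closed spin three-manifolds that carry a rank-two field for some metric, with no assumption on the fundamental group. We also determine those on which the number of Rarita–Schwinger fields is unbounded as the metric varies. We then construct rank-three fields in nonconstant curvature: on every Levi-Civita metric, and on $S^3$, $S^1\times S^2$ and $\mathbb{RP}^3\#\mathbb{RP}^3$. Finally, we construct closed hyperbolic three-manifolds on which the number of fields grows linearly with the volume.

## 1. Known and new results

Let $(M,g)$ be a connected Riemannian spin three-manifold. A *Rarita–Schwinger (RS) field* is a spinor-valued one-form $\Psi$ with
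$$\Pi\Psi:=\sum e_i\cdot\Psi(e_i)=0,\qquad D_{TM}\Psi=0,$$
where $D_{TM}$ is the twisted Dirac operator. We write $\mathrm{RS}(M,g)$ for the space of these fields. Dimensions of solution spaces are complex. The *rank* of $\Psi$ at $p$ is the real rank of $\Psi_p:T_pM\to\Sigma_pM$.

### Known results

Homma and Semmelmann [HS] studied RS fields on compact manifolds. Bär and Mazzeo [BM] found closed manifolds with arbitrarily many of them in each dimension $n\ge4$. Ohno [O] classified the left-invariant ones in dimension three.

The strongest three-dimensional results are Matsuno's, and we use the following ones.

* **(F1)** A nonzero RS field has rank two almost everywhere (type R2) or rank three almost everywhere (type R3) [M1, Prop. 3.2].
* **(F2)** If $M$ is simply connected, a field of type R2 determines a trans-Sasakian $\eta$-Einstein structure. Its unit vector field $\xi$ satisfies $\Psi(\xi)=0$ and is unique up to sign [M1, Thm. 4.6].
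* **(F3)** On a trans-Sasakian $\eta$-Einstein manifold of nonconstant curvature, every RS field satisfies $\Psi(\xi)=0$ [M1, Thm. 5.2].
* **(F4)** If a metric of nonconstant curvature has a field of type R3, then $\dim\mathrm{RS}=2$ [M1, Prop. 7.1].
* **(F5)** A closed trans-Sasakian $\eta$-Einstein three-manifold is homothetic to a Sasakian manifold, or its universal cover is a warped product $(\mathbb R\times S,\ dw^2+e^{2\Omega(w)}g_S)$ with $\xi=\partial_w$ [M2, M3].

Matsuno classifies the fields of type R2 on complete *simply connected* manifolds and deduces that $\sup_g\dim\mathrm{RS}(S^3,g)=\infty$. To my knowledge, no field of type R3 was known in nonconstant curvature, even locally.

### New results

For a Seifert fibration $M\to B$, let $e$ be its Euler number. Let $B^\circ$ be the possibly nonorientable surface $B$ with its cone points removed. A spin structure is *periodic* if the frame along a regular fibre, formed by the fibre direction and a frame pulled back from $B$, lifts to a closed loop. For a closed manifold with spin structure $\mathfrak s$, put
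$$\mathrm{rs}(M,\mathfrak s)=\sup_g\dim\mathrm{RS}(M,g).$$

**Theorem A.** *A closed connected spin three-manifold $(M,\mathfrak s)$ has a metric with a field of type R2 if and only if one of the following holds.*

* *(a) $M$ is Seifert fibred with $e\neq0$, and $\mathfrak s$ is arbitrary.*
* *(b) $M$ is Seifert fibred with $e=0$ and $\chi(B^\circ)<0$, and $\mathfrak s$ is periodic. Such an $\mathfrak s$ exists exactly when all fibre multiplicities are odd.*
* *(c) $M=T^3$ with the trivial spin structure.*

*In these cases $\mathrm{rs}(M,\mathfrak s)$ equals $\infty$, $-2\chi(B^\circ)$ and $4$, respectively. In all other cases it is finite, and it is at most $2$ unless $M$ is hyperbolic.*

Where $\Psi$ has rank three, let $q$ be a unit spinor normal to its image. Then $\Psi(X)=A(X)\cdot q$ for an invertible endomorphism $A$. The condition $\Pi\Psi=0$ says that $A$ is symmetric and trace-free. We call $\Psi$ *untwisted* if $q$ has constant components in a smooth orthonormal eigenframe of $A$.

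Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

**Theorem B.** *Let $u_1(x_1),u_2(x_2),u_3(x_3)$ be smooth functions with pairwise distinct values. Put*
$$\ell_i=u_j-u_k,\qquad \theta^i=|\ell_j\ell_k|^{1/2}dx_i,\qquad g=\sum(\theta^i)^2 .$$
*For every unit spinor $q$ with constant components in the dual frame $(e_i)$,*
$$\Psi=|\ell_1\ell_2\ell_3|^{-3/4}\sum_i\ell_i\,\theta^i\otimes e_i\cdot q$$
*is an RS field of rank three. Conversely, every untwisted RS field of rank three, together with its metric, is locally of this form.*

*If the $u_i$ are periodic and not all constant, then $g$ is a complete metric of nonconstant curvature on $\mathbb R^3$ and on $T^3$.*

These metrics are Levi-Civita's normal forms for metrics with a strictly nonproportional geodesically equivalent partner [LC].

**Theorem C.** *Each of $S^3$, $S^1\times S^2$ and $\mathbb{RP}^3\#\mathbb{RP}^3$ has a spin structure and a smooth metric of nonconstant curvature with an RS field of rank three at every point.*

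By (F3), this metric on $S^3$ is not homothetic to a Sasakian one. So the rank hypothesis in Matsuno's classification is necessary even for closed simply connected manifolds. By Theorem A, the other two manifolds have no field of type R2 for any metric.

**Theorem D.** *There is a closed hyperbolic spin three-manifold with $n$-fold cyclic covers $M_n$, $n\ge1$, such that $\dim\mathrm{RS}(M_n)\ge384\,n$. All nonzero RS fields on $M_n$ have type R3. The linear order of growth is optimal.*

I do not classify all rank-three fields in nonconstant curvature. That problem remains open.

## 2. Structure equations

Choose a local oriented orthonormal coframe $(\theta^l)$. Identify spinors with quaternions so that, up to an irrelevant common sign, $e_1,e_2,e_3$ act by left multiplication by $\mathbf e_1,\mathbf e_2,\mathbf e_3=\mathbf i,\mathbf j,\mathbf k$. Right multiplication makes $\mathrm{RS}(M,g)$ a quaternionic vector space, so its complex dimension is even.

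The spin connection is $d+a$, where $a=\sum a^l\mathbf e_l$ and $a^l=\sum a_{lm}\theta^m$. With $\theta=\sum\theta^l\mathbf e_l$, it is determined by $d\theta+a\wedge\theta+\theta\wedge a=0$, that is,
$$d\theta^i=-2(a_{jj}+a_{kk})\,\theta^j\wedge\theta^k+2a_{ji}\,\theta^k\wedge\theta^i+2a_{ki}\,\theta^i\wedge\theta^j.\tag{1}$$
If $\Pi\Psi=0$, the RS equation is equivalent to $d\Psi+a\wedge\Psi=0$ [M1, Lemma 2.3].

The diagonal form in the next lemma also appears in [M1, Appendix D].

**Lemma 1.** *Let $\Psi=\sigma q$, where $\sigma=\sum c_l\theta^l\mathbf e_l$, the real functions $c_l$ sum to zero, and $|q|=1$. Write*
$$b=-dq\,q^{-1}=\sum b^l\mathbf e_l,\qquad b^l=\sum b_{lm}\theta^m.$$
*Then $\Psi$ is an RS field if and only if, for all cyclic $(i,j,k)$,*
$$e_i(c_k)=(2c_k-c_i)a_{jk}-c_ib_{jk},\qquad e_i(c_j)=-(2c_j-c_i)a_{kj}+c_ib_{kj},\tag{2}$$
$$c_j(a_{jk}-b_{jk})=c_k(a_{kj}-b_{kj}),\tag{3}$$
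$$(2c_i-c_k)a_{jj}+(2c_i-c_j)a_{kk}=c_kb_{jj}+c_jb_{kk}.\tag{4}$$

*Proof.* The condition $\sum c_l=0$ is $\Pi\Psi=0$. The remaining equation is $d\sigma+a\wedge\sigma+\sigma\wedge b=0$. Its real part is $\sum_l c_l(a^l-b^l)\wedge\theta^l=0$, which is (3). Its $\mathbf e_i$-component is
$$d(c_i\theta^i)+c_k(a^j+b^j)\wedge\theta^k-c_j(a^k+b^k)\wedge\theta^j=0.$$
By (1), the coefficient of $\theta^j\wedge\theta^k$ gives (4). The other two coefficients give (2) after relabelling. ∎

## 3. Proof of Theorem A

### 3.1. Local solutions

Let $z=x+\mathbf iy$, and write $*df=f_x\,dy-f_y\,dx$. After scaling, both kinds of metric in (F5) are locally
$$g=\eta^2+e^{2\Omega(w)+2f(x,y)}|dz|^2,\qquad \eta=dw+\tfrac\alpha2*dU,\qquad U_{xx}+U_{yy}=4e^{2f},\tag{5}$$
with $U=U(x,y)$ and $\xi=\partial_w$. Here either $\alpha=0$, or $\alpha=\pm1$ and $\Omega=0$.

We recall the local solutions from [M1, §6] in our notation. Take $\theta^1=\eta$ and $\theta^2+\mathbf i\theta^3=e^{\Omega+f}dz$. By (1),
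$$a=\tfrac{\mathbf i}2(\alpha\eta+*df)+\tfrac12(-\alpha+\mathbf i\Omega')e^{\Omega+f}dz\,\mathbf j .$$
The conditions $\Pi\Psi=0$ and $\Psi(\xi)=0$ mean that $\Psi=\mathbf j\,dz\,G$ for a quaternion-valued function $G$. The RS equation becomes $dz\wedge(dG-\mathbf ia^1G)=0$. Since $\mathbf i*df\equiv-df$ modulo $dz$, the solutions are
$$\Psi=\mathbf j\,dz\;e^{\mathbf i\alpha w/2-\alpha^2U/4-f/2}\,(h_1(z)+h_2(z)\mathbf j),\qquad h_1,h_2\text{ holomorphic}.\tag{6}$$

Let $\mathrm{RS}_\xi$ be the space of global RS fields annihilating $\xi$. Let $\mathrm{RS}^+$ be the subspace with $h_2=0$. Its elements take values in one eigenbundle of Clifford multiplication by $\xi$, and $\mathrm{RS}_\xi=\mathrm{RS}^+\oplus\mathrm{RS}^+\mathbf j$.

Suppose that only the line field $\mathbb R\xi$ is defined on $M$. Let $\hat M$ be $M$ if this line field is orientable, and its orienting double cover otherwise. In the second case the deck involution exchanges the two summands. Hence
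$$\dim\mathrm{RS}_\xi(M)=\frac{2}{\deg(\hat M\to M)}\,\dim\mathrm{RS}^+(\hat M).\tag{7}$$

### 3.2. Seifert fibrations

Suppose that $\Omega=0$ and that the $\xi$-lines form a Seifert fibration $M\to B$. It lifts to $\hat M\to\hat B$, where $\hat B$ is oriented, of genus $\mathsf g$, with $r$ cone points. Let $L$ be the length of a regular fibre. Put $\epsilon=1$ if $\mathfrak s$ is periodic and $\epsilon=-1$ otherwise.

By (6), a nonzero local solution is single-valued around a regular fibre exactly when
$$e^{\mathbf i\alpha L/2}=\epsilon.\tag{8}$$
If (8) holds, the solutions with $h_2=0$ are the holomorphic sections of an orbifold line bundle $\mathcal L$ over $\hat B$. The local section $h_1=1$ has squared norm $2e^{-3f-\alpha^2U/2}$. Integrating the curvature gives
$$\deg\mathcal L=-\tfrac32\chi^{\rm orb}(\hat B)+\frac{\alpha^2}{2\pi}\operatorname{Area}(\hat B).\tag{9}$$
These sections are also the sections of an ordinary line bundle $|\mathcal L|$ of degree at least $\deg\mathcal L-r$. By Riemann–Roch,
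$$\dim\mathrm{RS}^+(\hat M)\ge\deg\mathcal L-r+1-\mathsf g.\tag{10}$$

Now let $\alpha=0$ and $\epsilon=1$. The spin structure descends to a square root of the canonical orbifold bundle $K$. A rotation $z\mapsto\zeta z$ multiplies $dz$ by $\zeta$ and the spinor factor by a square root of $\zeta$. Thus $\mathcal L=K^{3/2}$.

At a cone point of order $m$, the generator acts on $K^{1/2}$ by an $m$-th root of unity whose square is a primitive $m$-th root. So $m$ is odd. The section $z^ndz^{3/2}$ is invariant when $m$ divides $2n+3$, and the least such $n\ge0$ is $(m-3)/2$. Therefore
$$\deg|\mathcal L|=\tfrac32\Big(2\mathsf g-2+\sum\big(1-\tfrac1{m_l}\big)\Big)-\sum\frac{m_l-3}{2m_l}=3\mathsf g-3+r.$$
If $\chi(B^\circ)<0$, this exceeds $2\mathsf g-2$. Riemann–Roch then gives $\dim\mathrm{RS}^+(\hat M)=2\mathsf g-2+r$, and (7) gives
$$\dim\mathrm{RS}_\xi(M)=-2\chi(B^\circ).\tag{11}$$

### 3.3. Existence

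Let $M\to B$ be a Seifert fibration, and choose an orbifold metric $g_B$. On $\hat M$, choose a connection form $\eta_0$ with period one on regular fibres and $d\eta_0=\kappa\,dA_{g_B}$, where $\kappa$ is constant. Then $\kappa=0$ if and only if $e=0$. If $\hat M\ne M$, averaging makes $\eta_0$ anti-invariant under the deck involution. So $\eta_0^2$ descends to $M$.

In case (a), take
$$g=L^2\eta_0^2+\tfrac12|\kappa|L\,g_B.$$
This has the form (5) with $\alpha=\pm1$. Let $L\to\infty$ through values satisfying (8). By (7), (9) and (10), $\dim\mathrm{RS}_\xi\to\infty$.

In case (b), take $g=\eta_0^2+g_B$ and apply (11). In case (c), take a flat metric and a parallel field of rank two.

We saw that a periodic spin structure forces odd multiplicities when $e=0$. Conversely, let $(m_l,\beta_l)$ be unnormalized Seifert invariants with all $m_l$ odd and $\sum\beta_l/m_l=0$. Then $\sum\beta_l$ is even. In the standard presentation of $\pi_1M$, send the regular fibre to $1$, the $l$-th boundary generator to $\beta_l$, and the surface generators to $0$. This defines a class in $H^1(M;\mathbb Z_2)$ that is nonzero on the fibre. Twisting by it changes $\epsilon$, so a periodic spin structure exists.

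### 3.4. Necessity

Let $\Psi$ have type R2 on a closed manifold $M$. Apply (F2) on the universal cover. By uniqueness, the line field $\mathbb R\xi$ descends to $M$, and (F5) applies to $\hat M$.

If $\hat M$ is Sasakian up to scale, it has geometry $S^3$, $\mathrm{Nil}$ or $\widetilde{SL}_2$ [G]. By geometrization, so does $M$. The closed manifolds with these geometries are the Seifert manifolds with $e\neq0$ [S, Thm. 5.3]. This is case (a).

In the warped case, $\pi_1\hat M$ acts by maps $(w,p)\mapsto(w+\tau,\varphi(p))$, and $\operatorname{div}\xi=2\Omega'$ descends to $\hat M$. If the periods $\tau$ are dense in $\mathbb R$, then $\Omega'$ is constant, and it vanishes by the divergence theorem. Otherwise $w$ fibres $\hat M$ over a circle. The area of a fibre is proportional to $e^{2\Omega}$, so $\Omega$ is periodic.

In both situations $\Omega$ descends to $\hat M$, and each $\varphi$ is an isometry of $g_S$. Since (6) does not involve $\Omega$, we may put $\Omega=0$ when computing $\mathrm{RS}^+(\hat M)$. This space consists of the invariant holomorphic differentials $h_1\,dz^{3/2}$ on $S$. There are three conformal types.

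* **$S$ is the sphere.** There is no nonzero such differential, so this does not occur.
* **$S$ is the disc.** The group $\pi_1M$ acts conformally on $S$, so it acts isometrically on $\mathbb R\times H^2$. The $\xi$-lines descend to a Seifert fibration with $e=0$ and hyperbolic base [S, §4 and Thm. 5.3]. By (8), $\mathfrak s$ is periodic. This is case (b), and (11) holds.
* **$S=\mathbb C$.** Each $\varphi$ is $z\mapsto\zeta z+z_0$. If $\zeta\ne1$, then $\varphi$ is an isometry with a fixed point, so always $|\zeta|=1$. Hence $|h_1|$ is invariant under a cocompact action, and $h_1$ is constant. Thus $\dim\mathrm{RS}^+(\hat M)=1$. The dimension in (7) is even, so $\hat M=M$.

  Invariance now gives $(\sqrt\zeta)^3=1$, where $\mathfrak s$ selects the square root. So $M$ has a flat metric with holonomy $1$ or $\mathbb Z_3$, and all translations lift trivially. The first possibility is (c). The second is (b) with base $S^2(3,3,3)$, and (11) again holds.

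### 3.5. The values of rs

Suppose that $g$ has nonconstant curvature. By (F1)–(F4), either $\dim\mathrm{RS}\le2$, or there is a field of type R2 and $\mathrm{RS}=\mathrm{RS}_\xi$. In cases (b) and (c), §3.4 gives $\dim\mathrm{RS}_\xi=-2\chi(B^\circ)$ and $2$, respectively. Here we use that the three cases exclude one another, and that a Seifert fibration with hyperbolic base is unique up to isomorphism [S, Thm. 3.8].

A round metric has no nonzero RS field [M1, §6.4]. For a flat metric, $D_{TM}^2=\nabla^*\nabla$, so RS fields are parallel. The spin-$3/2$ representation is faithful and has dimension four. Thus a flat metric has $\dim\mathrm{RS}=4$ in case (c) and $\dim\mathrm{RS}\le2$ otherwise.

Finally, Mostow rigidity and the finiteness of the set of spin structures bound $\dim\mathrm{RS}$ over all metrics of constant negative curvature on $M$. Together with §3.3, this gives the stated values. ∎

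## 4. Proof of Theorem B

We apply Lemma 1 with $b=0$ and $P=c_1c_2c_3\ne0$. Equations (4) form a homogeneous linear system for $a_{11},a_{22},a_{33}$. Since $\sum c_i=0$, its determinant is
$$\prod_{\rm cyc}(2c_i-c_k)+\prod_{\rm cyc}(2c_i-c_j)=20P .$$
So (4) is equivalent to $a_{11}=a_{22}=a_{33}=0$. By (1) and Frobenius' theorem, this means that locally $\theta^i=H_i\,dx_i$ with $H_i>0$. Then
$$e_i\log H_j=2a_{kj},\qquad e_i\log H_k=-2a_{jk}.\tag{12}$$

Put $\ell_i=|P|^{-3/5}c_i$, so that $c_i=|\ell_1\ell_2\ell_3|^{-3/4}\ell_i$. We claim that (2) and (3) are equivalent to
$$e_i\ell_i=0,\qquad e_i\log|\ell_j|=-4a_{jk},\qquad e_i\log|\ell_k|=4a_{kj}.\tag{13}$$
Equation (3) says that $a_{jk}=c_k\tau_i$ and $a_{kj}=c_j\tau_i$ for some function $\tau_i$. Given this, (2) is equivalent to
$$e_i\big(\log|c_i|,\log|c_j|,\log|c_k|\big)=\tau_i\big(3(c_k-c_j),\ c_i-2c_j,\ 2c_k-c_i\big).$$
The three entries sum to $5(c_k-c_j)\tau_i$. The linear change from $(\log|c_l|)$ to $(\log|\ell_l|)$ is invertible, and it turns the right side into $\tau_i(0,-4c_k,4c_j)$. This is (13). Conversely, (13) and $\sum\ell_i=0$ imply (3), and hence also (2). The claim follows.

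The conditions $\partial_i\ell_i=0$ and $\sum\ell_i=0$ give $\partial_j\partial_k\ell_i=0$. They therefore hold exactly when $\ell_i=u_j(x_j)-u_k(x_k)$ for some functions $u_l$.

By (12), the other equations in (13) then say that $H_i^2/|\ell_j\ell_k|$ depends only on $x_i$. Reparametrizing $x_i$ makes this ratio $1$. This proves both directions.

For periodic $u_i$, the metric and the field descend to $T^3$. If the curvature is constant, the torus is flat and $\Psi$ is parallel. Then the singular values $|c_i|$ of $\Psi$ are constant. So the $\ell_i$, and hence the $u_i$, are constant. ∎

## 5. Proof of Theorem C

We reduce the equation for torus-invariant metrics to an ODE containing one free function. We choose that function to steer a solution from a smooth axis to a symmetric state, and then reflect.

### Step 1. The ODE

Work on an interval times $\mathbb R^2$, with interval coordinate $t$. Fix a nonzero linear function $y$ on $\mathbb R^2$. Let $(\omega^2(t),\omega^3(t))$ be a basis of $(\mathbb R^2)^*$, and let $u>1$, $\lambda>0$ and $\phi$ be functions of $t$. In Lemma 1 take
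$$\begin{gathered}\theta^1=dt,\qquad\theta^2=\sqrt{u+1}\,\omega^2,\qquad\theta^3=\sqrt{u-1}\,\omega^3,\\ (c_1,c_2,c_3)=\lambda(-2,\,1-u,\,1+u),\qquad q=e^{\mathbf i\phi/2}e^{-\mathbf jy}.\end{gathered}\tag{14}$$
Such a field has rank three.

Write $dy=m_2\omega^2+m_3\omega^3$. Since $b=-\frac{\mathbf i}2d\phi+(\mathbf j\cos\phi+\mathbf k\sin\phi)\,dy$, its only possibly nonzero entries are $b_{11}=-\phi'/2$ and
$$b_{22}=\frac{m_2\cos\phi}{\sqrt{u+1}},\quad b_{23}=\frac{m_3\cos\phi}{\sqrt{u-1}},\quad b_{32}=\frac{m_2\sin\phi}{\sqrt{u+1}},\quad b_{33}=\frac{m_3\sin\phi}{\sqrt{u-1}}.$$
By (1), $a_{12}=a_{13}=a_{21}=a_{31}=0$, $a_{33}=-a_{22}$, and
$$(\theta^2)'=2a_{32}\theta^2+2(a_{11}-a_{22})\theta^3,\qquad(\theta^3)'=-2(a_{11}+a_{22})\theta^2-2a_{23}\theta^3 .$$

Equations (2) and (3) are trivial for $i=2,3$. For $i=1$ they read
$$\begin{aligned}(u+1)\lambda'/\lambda+u'&=(4+2u)a_{23}+2b_{23},\\ (u-1)\lambda'/\lambda+u'&=(4-2u)a_{32}+2b_{32},\\ (1-u)(a_{23}-b_{23})&=(1+u)(a_{32}-b_{32}).\end{aligned}\tag{15}$$
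The first line determines $\lambda$ by integration. Eliminating $\lambda'/\lambda$ gives
$$2a_{32}=\frac{u'}{2(u+1)}+p_2,\qquad -2a_{23}=\frac{u'}{2(u-1)}+p_3,$$
where
$$p_2=\frac{(u-1)(u+3)}{2(u+1)}b_{23}+\frac{u+1}2b_{32},\qquad p_3=\frac{u-1}2b_{23}+\frac{(u+1)(u-3)}{2(u-1)}b_{32}.$$
Equations (4) are equivalent to $b_{11}=a_{11}-u(b_{22}-b_{33})$ together with
$$a_{11}=\frac{(u^3+u+2)b_{22}-(u^3+u-2)b_{33}}{4u^2},\qquad a_{22}=\frac{(u-1)b_{33}-(u+1)b_{22}}{2u}.$$
With these expressions substituted, the RS equation becomes
$$\begin{aligned}(\omega^2)'&=p_2\,\omega^2+2\sqrt{\tfrac{u-1}{u+1}}\,(a_{11}-a_{22})\,\omega^3,\\ (\omega^3)'&=-2\sqrt{\tfrac{u+1}{u-1}}\,(a_{11}+a_{22})\,\omega^2+p_3\,\omega^3,\\ \phi'&=-2a_{11}+2u(b_{22}-b_{33}).\end{aligned}\tag{16}$$
The function $u>1$ is arbitrary, and $u'$ does not occur in (16).

### Step 2. A solution near an axis

Use cylindrical coordinates $(t,s,x)$ on flat $\mathbb R^3$, with coframe $(dt,\ t\,ds,\ dx)$. Then $a=\frac12\mathbf k\,ds$. Put $y=x+s/2$ and $v=\partial_s$, so that $y(v)=1/2$.

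Let $I_0,I_1$ be the modified Bessel functions, which satisfy $I_0'=I_1$ and $I_1'+I_1/t=I_0$. Define
$$\Phi=e^{\mathbf i\pi/4}\big(I_0(t)+\mathbf iI_1(t)\big)e^{-\mathbf jy}.$$
In the Cartesian frame this spinor is
$$e^{\mathbf ks/2}\Phi=e^{\mathbf i\pi/4}\big(I_0+I_1e^{\mathbf js}\mathbf i\big)e^{-\mathbf jx},$$
so it is smooth across the axis. With $\vartheta=t\,ds+\mathbf i\,dx$, we find
$$\Psi:=-\nabla\Phi=\big[-2\bar R\,\mathbf i\,dt+(R\vartheta-Q\bar\vartheta)\mathbf j\big]e^{\mathbf i\pi/4}e^{-\mathbf jy},$$
where
$$R=\tfrac12(I_1'+\mathbf iI_1)=\tfrac14(1+\mathbf it)+O(t^2),\qquad Q=R+I_1/t=\tfrac14(3+\mathbf it)+O(t^2).$$
This form is covariantly closed because the metric is flat, and it satisfies $\Pi\Psi=0$. So it is an RS field.

Put $\nu=\frac12(\arg R-\arg Q)=t/3+O(t^2)$, and rotate the coframe to $\theta^2+\mathbf i\theta^3=e^{\mathbf i\nu}\vartheta$. This multiplies spinor components on the left by $e^{\mathbf i\nu/2}$. The field then has the form (14), with
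$$\lambda=|R|,\qquad u=|Q/R|,\qquad\phi=\pi/2+\nu-2\arg R .$$
As $t\to0$ we have $\lambda\to1/4$ and $u\to3$. Thus the rank is three on the axis too.

For any state $(\omega^2,\omega^3,\phi)$, put
$$\omega=\omega^2+\mathbf i\omega^3,\qquad m=m_2+\mathbf im_3,\qquad\psi=\arg m,\qquad\gamma=\arg\omega(v).$$
In the flat solution, $dy$ makes the angle $\arctan(2t)+\nu$ with $\theta^2$, and $v$ makes the angle $\nu$ with $e_2$. Hence
$$(\psi,\gamma,\phi)\to(0,0,\pi/2)\quad\text{as }t\to0,\qquad\psi>0\text{ for small }t.\tag{17}$$

### Step 3. Two limiting flows

Choose a smooth positive function $N(u)$ that equals $(u-1)/\sqrt2$ near $u=1$ and $2/\sqrt u$ for large $u$. Let $Z_u$ be the right side of (16) multiplied by $N(u)/|m|$. For any smooth $u(\tau)>1$, a trajectory of $Z_{u(\tau)}$ solves (16) after the change of variable $dt=N\,d\tau/|m|$.

As $u\to1$, the quantities $a_{11},a_{22}$ stay bounded. All terms of (16) are $O((u-1)^{-1/2})$ except the last term of $p_3$. So $Z_u$ converges locally uniformly to
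$$Z_1:\qquad\dot\omega^2=0,\qquad\dot\omega^3=-\cos\psi\,\sin\phi\;\omega^3,\qquad\dot\phi=0 .$$

As $u\to\infty$, up to errors $O(u^{-1/2})$ we have
$$p_2=p_3=\tfrac u2(b_{23}+b_{32}),\qquad a_{11}=\tfrac u4(b_{22}-b_{33}),\qquad a_{22}=0.$$
So $Z_u$ converges locally uniformly to
$$Z_\infty:\qquad\dot\omega=-\mathbf ie^{\mathbf i(\psi+\phi)}\omega,\qquad\dot\phi=3\cos(\psi+\phi).$$

Both limit fields are smooth and complete. Since $dy$ is fixed, they induce the following flows on the angles $(\psi,\gamma,\phi)$.

* $Z_1$ preserves $\phi$, the quadrants of $\psi$ and $\gamma$, and $J=\tan\psi\tan\gamma$. It has $\dot\psi=\cos^2\psi\,\sin\psi\,\sin\phi$.
* $Z_\infty$ equals $-\cos(\psi+\phi)\,V$, where $V=(1,1,-3)$.

### Step 4. Steering

**Lemma 2.** *For every sufficiently small real $\gamma_*$, there is a smooth solution of (16) on an interval $(0,T]$ with these properties:*

* *it equals the flat solution near $t=0$;*
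* *$u$ is constant near $T$;*
* *$(\psi,\gamma,\phi)(T)=(0,\gamma_*,0)$.*

*Proof.* In this proof angles are written in degrees. Start from the flat solution at a small radius $t_0$, and follow $Z_1$ until $\psi=85$. By (17) and the conservation of $J$, the point reached tends to $(85,0,90)$ as $t_0\to0$. From that limit point, consider five further segments:
$$\begin{aligned}(85,0,90)&\xrightarrow{Z_\infty}(125,40,-30)\xrightarrow{Z_1}(90+\delta,\gamma_\delta,-30)\\&\xrightarrow{Z_\infty}(85+\delta,\gamma_\delta-5,-15)\xrightarrow{Z_1}(5,5,-15)\xrightarrow{Z_\infty}(0,0,0).\end{aligned}$$
Conservation of $J$ on the two $Z_1$-segments requires
$$\tan\gamma_\delta=\frac{\tan40}{\tan35}\tan\delta,\qquad \tan(85+\delta)\tan(\gamma_\delta-5)=\tan^25 .$$
Define $\gamma_\delta\in(0,90)$ by the first equation. The left side of the second is negative for $\delta$ near $0$. It tends to $+\infty$ as $\delta\uparrow5$, because $\gamma_5>5$. So a solution $\delta\in(0,5)$ exists.

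Each segment is traversed in positive finite time. On the three $Z_\infty$-segments, $\psi+\phi$ lies in $[95,175]$, $[60+\delta,70+\delta]$ and $[-10,0]$, so its cosine has the required sign. On the two displayed $Z_1$-segments, $\sin\phi<0$, and $\psi$ decreases within an open quadrant.

Next, the endpoint is a local diffeomorphism as a function of the last three durations. To see this, transport the three variations to $(5,5,-15)$. The middle one is $Z_1\ne0$, which annihilates $\phi$ and $\log J$. The other two are nonzero multiples of $V$ taken at the two ends of the last $Z_1$-segment. On $(\phi,\log J)$, with derivatives in radians, $V$ takes the value
$$\big(-3,\ (1+J^{-1})(\tan\psi+\tan\gamma)\big).$$
For fixed $J$, with both angles in the first quadrant, the second entry has a strict minimum at $\psi=\gamma$. It therefore differs at the two ends, and the three variations are independent.

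Fix a small closed ball of these three durations on which the endpoint map is an embedding. By Brouwer degree, the image of any continuous map uniformly close to it contains a neighbourhood of $(0,0,0)$. We now make three approximations, in this order.

1. Take $t_0$ small.
2. Replace $Z_1$ and $Z_\infty$ by $Z_{u_-}$ and $Z_{u_+}$, with $u_-$ close to $1$ and $u_+$ large.
3. Join the flat solution's function $u$ to $u_-$, and join the successive constant values, by smooth transitions on short time intervals. Keep $u$ in $[u_-,u_+]$.

For fixed $u_\pm$, the fields $Z_u$ with $u\in[u_-,u_+]$ are locally uniformly bounded and Lipschitz, and they do not involve $u'$. By continuous dependence for ODEs, each approximation changes the endpoint map by an arbitrarily small uniform amount. The lemma follows. ∎

### Step 5. Reflection and closing

Let $\varrho$ be the linear reflection of $\mathbb R^2$ that fixes $\omega^2(T)$ and negates $\omega^3(T)$. It preserves $y$, because $m_3(T)=0$. Consider the substitution
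$$(\omega^2,\omega^3,\phi,u,\lambda)(t)\longmapsto(\varrho^*\omega^2,-\varrho^*\omega^3,-\phi,u,\lambda)(2T-t).$$
It preserves $b_{22},b_{33}$ and negates $b_{23},b_{32}$. Hence it preserves (15) and (16). It also fixes the state at $T$, and $u$ is constant near $T$. By ODE uniqueness, it extends the solution smoothly to $(0,2T)$.

The map $F(t,p)=(2T-t,\varrho p)$ is then an isometry. It conjugates each of $\theta$, $\sigma$ and $q$ by $\mathbf j$, so its spin lifts pull $\Psi$ back to $\pm\Psi\mathbf j$. Likewise, translation by $p\in\mathbb R^2$ pulls $\Psi$ back to $\pm\Psi e^{-\mathbf jy(p)}$.

Both ends are therefore flat axis models. The circle generated by $2\pi v$ collapses at $t=0$, and the one generated by $2\pi\varrho v$ collapses at $t=2T$. We divide $\mathbb R^2$ by a lattice $\Lambda$ and fill in the two axes.

* If $\gamma_*\ne0$, then $v$ and $\varrho v$ are independent. The lattice $\Lambda=2\pi\mathbb Zv+2\pi\mathbb Z\varrho v$ gives $S^3$.
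* If $\gamma_*=0$, then $\varrho v=v$. Choose $0\ne v_0\in\ker y$, so that $\varrho v_0=-v_0$. The lattice $\Lambda=2\pi\mathbb Zv+\mathbb Zv_0$ gives $S^1\times S^2$.
* In the second case, compose $F$ with translation by $\pi v$. This map is antipodal on $S^2$ and a reflection on $S^1$. The quotient is $\mathbb{RP}^3\#\mathbb{RP}^3$.

Since $y(\Lambda)\subset\pi\mathbb Z$ and $y(\pi v)=\pi/2$, every identification preserves $\Psi$ up to sign. By Step 2, the metric and the field are smooth at the axes, and the rank is three there.

The signs define a real line bundle with structure group $\{\pm1\}$. Twisting a spin structure by this bundle makes $\Psi$ a global RS field. Each metric has a flat open subset, but none of the three manifolds admits a flat metric. So the curvature is nonconstant. ∎

## 6. Proof of Theorem D

Ratcliffe, Ruberman and Tschantz [RRT] used equivariant index theory to find harmonic spinors on even-dimensional hyperbolic manifolds. We use the odd-dimensional Lefschetz formula of Freed [Fr, Thm. A and Remark 1.16], in the following case.

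> Let $D$ be a twisted Dirac operator on a bundle $E$ over a closed spin three-manifold. Let $\tau$ be an isometric involution with isolated fixed points. Suppose it lifts to an involution $\hat\tau$ of $E$ that anticommutes with $D$. Then
> $$\operatorname{tr}(\hat\tau\mid\ker D)=\tfrac18\sum_{\tau p=p}\operatorname{tr}(\hat\tau\mid E_p).\tag{18}$$

**The kernel consists of RS fields.** The following identities hold for any spinor-valued one-form; see the proof of [M1, Lemma 2.4]. Here $D$ is the spin Dirac operator.
$$\Pi D_{TM}\Psi=-D\Pi\Psi-2\operatorname{div}\Psi,\qquad\operatorname{div}D_{TM}\Psi=D\operatorname{div}\Psi+\tfrac12\sum\operatorname{Ric}(e_l)\cdot\Psi(e_l).$$
If $\operatorname{Ric}=-2g$ and $D_{TM}\Psi=0$, they give $D^2\Pi\Psi=-2\Pi\Psi$. On a closed manifold this forces $\Pi\Psi=0$. So $\mathrm{RS}=\ker D_{TM}$ on closed hyperbolic manifolds.

**Lifting reflections.** An isometry $f$ of $H^3$ acts on oriented frames by $\det(df)\,df$. This action has two lifts to spinors. They commute or anticommute with $D_{TM}$ according to whether $f$ preserves or reverses orientation.

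Let $W$ be generated by the reflections $s_1,\dots,s_{12}$ in the faces of the compact right-angled dodecahedron. Number the faces so that the first three meet at a vertex $o$. Let $\hat W$ be the group of all spin lifts of elements of $W$.

Along its mirror, a lift $\hat s_l$ acts by Clifford multiplication by a unit normal. Lifting the Coxeter presentation therefore presents $\hat W$ by the generators $\hat s_l$, a central involution $-1$, and the relations
$$\hat s_l^2=-1,\qquad\hat s_l\hat s_m=-\hat s_m\hat s_l\quad\text{for adjacent faces}.$$

**Choosing the spin structure.** Choose symmetric signs $\varepsilon_{lm}$, for $l\ne m$, such that
$$\varepsilon_{lm}=-1\text{ for adjacent faces},\qquad\varepsilon_{1m}\varepsilon_{2m}\varepsilon_{3m}=1\text{ for }m\ge4.$$
This is possible because no other face is adjacent to all of the first three.

Let $G$ be the central extension of $\mathbb Z_2^{12}$ by $\{\pm1\}$ with generators $g_l$ satisfying
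$$g_l^2=-1,\qquad g_lg_m=\varepsilon_{lm}g_mg_l.$$
It exists for any choice of signs: use the bilinear cocycle whose value on the $(l,m)$ pair of basis vectors is $\varepsilon_{lm}$, $-1$ or $1$ for $l>m$, $l=m$ or $l<m$. By our choice of signs, $g_1g_2g_3$ is central in $G$.

The assignment $\hat s_l\mapsto g_l$ defines a homomorphism $\hat W\to G$. Its kernel maps isomorphically onto
$$\Gamma=\ker(W\to\mathbb Z_2^{12})=[W,W].$$
The group $\Gamma$ preserves orientation. It acts freely, since point stabilizers in $W$ inject into $\mathbb Z_2^{12}$. Thus $M_1=H^3/\Gamma$ is a closed hyperbolic manifold, and this lift of $\Gamma$ is a spin structure on it.

**Cyclic covers.** Choose two opposite faces among the last nine. Killing all other generators maps $W$ onto the infinite dihedral group $D_\infty$. It maps $\Gamma$ onto $[D_\infty,D_\infty]\cong\mathbb Z$. Let $\Gamma_n\subset\Gamma$ be the preimage of $n\mathbb Z$, let $\hat\Gamma_n$ be its lift, and put $M_n=H^3/\Gamma_n$.

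The group $\hat W/\hat\Gamma_n$ acts on the spinor bundle of $M_n$, and it embeds in $G\times(D_\infty/n\mathbb Z)$. The element $\hat\tau=\hat s_1\hat s_2\hat s_3$ maps to $(g_1g_2g_3,1)$. It is therefore central in $\hat W/\hat\Gamma_n$.

**Counting.** The element $\hat\tau$ covers the point reflection $\tau=s_1s_2s_3$ at $o$. Take a point of $M_n$ lying over a point $p$ of the dodecahedron. The image of its stabilizer in $\mathbb Z_2^{12}$ is generated by the faces containing $p$. Hence every fixed point of $\tau$ lies over $o$.

The points over $o$ form one orbit, of size $2^{12}n/8=512n$. By centrality, $\tau$ fixes all of them. At each one $\det(d\tau)\,d\tau$ is the identity, so $\hat\tau$ acts on spinors by $\pm1$. In particular $\hat\tau^2=1$. Centrality also shows that the sign is the same at every fixed point.

The trace of $\hat\tau$ on each fixed fibre of $T^*M_n\otimes\Sigma M_n$ is thus $\mp6$. By (18),
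$$\dim\mathrm{RS}(M_n)\ge\tfrac68\cdot512\,n=384\,n .$$

Closed hyperbolic manifolds are not Seifert fibred, so by Theorem A all nonzero fields have type R3. Finally, local elliptic estimates give $\|\Psi\|_\infty^2\le C\|\Psi\|_{L^2}^2$ for RS fields, with the same $C$ on all finite covers of $M_1$. Applying this to the reproducing kernel gives $\dim\mathrm{RS}(M_n)\le6C\operatorname{vol}(M_n)=O(n)$. ∎
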